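# Finiteness of the plane bodies with a given exterior potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that only finitely many bounded plane bodies of a prescribed real analytic density have a given exterior logarithmic potential and contain a given neighborhood of its sources. The sources are arbitrary, and nothing is assumed about the boundaries or the connectivity of the bodies. For the no-sign obstacle problem in a simply connected domain, we bound the number of solutions uniformly over all boundary values that exceed a fixed positive constant. The uniform bound is obtained by attaching a complex curve to each solution and comparing two such curves through maps into a tree.

2020 *Mathematics Subject Classification.* Primary 31A25; Secondary 35R35, 30F30.

## §0. Introduction

We begin with the setting of the exterior inverse problem of potential theory in the plane ([Z87], [G90]).

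Write $\partial\bar\partial$ for $\partial^2/\partial z\partial\bar z$. For a real distribution $\nu$ with compact support, put $P^\nu=\pi^{-1}\nu*\log|z|^2$, so that $\partial\bar\partial P^\nu=\nu$. Fix a real analytic function $f$ on $\mathbf C$ which lies between two positive constants. The classical case is $f=1$. The potential of a bounded open set $\Omega$ is the $C^1$ function $P^\Omega:=P^{f\chi_\Omega}$.

Let $\mu$ be a real distribution with compact support, and let $U$ be an open neighborhood of its support. Let $\mathcal Q(\mu,U)$ be the set of bounded open sets $\Omega\supset U$ such that
$$P^\Omega=P^\mu,\qquad \nabla P^\Omega=\nabla P^\mu\qquad\text{on }\mathbf C-\Omega,$$
where sets differing by a null set are identified. It contains every bounded quadrature domain for harmonic functions of $\mu$ which contains $U$.

The inverse problem asks to what extent $\mu$ determines $\Omega$. Uniqueness is known to fail, so the question is whether the ambiguity is finite.

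**Theorem 0.1.** *The set $\mathcal Q(\mu,U)$ is finite.*

Call a bounded open set $\Omega$ *solid* if $\mathbf C-\overline\Omega$ is connected and $\partial\Omega=\partial\overline\Omega$.

**Corollary 0.2.** *Let $(M_n)_{n\ge0}$ be complex numbers with $\limsup|M_n|^{1/n}<r$. Then only finitely many solid open sets $\Omega\supset\{|z|<r\}$ satisfy $\int_\Omega z^n\,dA=M_n$ for all $n$.*

Away from the sources, $P^\Omega-P^\mu$ solves the no-sign obstacle problem
$$\partial\bar\partial u=f\,\chi_{\{|u|+|\nabla u|>0\}}\tag{0.a}$$
(cf. [PSU12]). For this equation we obtain a bound which is uniform over an infinite-dimensional set of data.

**Theorem 0.3.** *Let $D\subset\mathbf C$ be a bounded simply connected domain, let $f$ be a bounded positive real analytic function on $D$, and let $\lambda>0$. There is an integer $N$ such that, for every continuous $g\ge\lambda$ on $\partial D$, the equation* (0.a) *has at most $N$ solutions $u\in C(\overline D)\cap C^1(D)$ with boundary values $g$.*

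Neither the simple connectedness, nor the lower bound $\lambda$, nor the analyticity can be dropped (6.4). A corresponding uniform statement for $\mathcal Q(\mu,U)$ is given in 6.3. We do not treat higher dimensions.

**Remark.** Novikov [N38] proved uniqueness among bodies which are star-shaped about a common point. Uniqueness fails in general ([G90], [GS05]), and Lazebnik and Lundberg [LL26] recently showed that it fails for solid bodies. Local uniqueness under perturbations of a regular boundary is classical ([I90], [C96]). It does not exclude an accumulation of solutions at a body with cusps or double points, or by the formation of small holes.

Gustafsson [G90] studied the set of solutions by ordering their potentials. Our proof of 0.1 is short, and combines this point of view with Sakai's regularity theorem [S91]. Most of the work below goes into 0.3. There we use the exponential transform of Gustafsson and Putinar [GP98], a local form of the Schottky double of [G83], and the subharmonicity of the distance between harmonic maps into a tree ([GrS92], cf. [W96]).

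Known facts are collected in §1. The local results needed for 0.3 are formulated in §2–§3 and proved in §4. Theorem 0.1 is proved in §5, using only §1, and Theorem 0.3 is proved in §6.

## §1. Solutions and their free boundaries

**1.1.** Let $O\subset\mathbf C$ be open, and let $f>0$ be real analytic on $O$. A *solution* on $O$ is a real $C^1$ function $u$ satisfying (0.a) as a distribution. Put
$$K_u=\{u=0,\ \nabla u=0\},\qquad\Omega_u=O-K_u .$$
A solution is subharmonic and belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$.

If $\partial\bar\partial u$ is locally bounded and equals $f$ on $\Omega_u$, then $u$ is a solution, because its second derivatives vanish almost everywhere on $K_u$. Hence the solutions form a closed set for the topology of $C^1$ convergence on compact sets. The map $u\mapsto\chi_{\Omega_u}=f^{-1}\partial\bar\partial u$ is continuous for the weak-$*$ topology of $L^\infty$.

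We say "for $u$ near $u_0$" to mean "for all solutions $u$ in a sufficiently small neighborhood of the solution $u_0$".

**Lemma 1.2.** (i) *If $u(y)>0$ and $f\ge c>0$ on the disc $\{|z-y|\le r\}\subset O$, then $\max_{|z-y|=r}u\ge cr^2$.*

(ii) *An interior point of $K_{u_0}$ has a neighborhood on which all $u$ near $u_0$ vanish.*

(iii) *If $u,u'$ are non-negative solutions, then $|u-u'|$ is subharmonic.*

*Proof.* (i) The positive part of $u-c|z-y|^2$ is subharmonic on the disc and positive at $y$.

(ii) By (i), $u\le0$ on a fixed small disc. There, either $u\equiv0$, or $u<0$ and $\partial\bar\partial u=f$. The latter is impossible for $u$ near $u_0$.

(iii) Where $u>u'$ we have $u>0$, hence $\partial\bar\partial(u-u')\ge0$. The other sign is symmetric. $\square$

**1.3.** Let $x\in\partial K_{u_0}$. Choose a holomorphic function $Q(z,w)$ near $(x,\bar x)$ with
$$\overline{Q(z,w)}=Q(\bar w,\bar z),\qquad Q_{zw}(z,\bar z)=f(z).$$
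Let $B$ be a small disc around $x$. For $u$ near $u_0$, the implicit function theorem defines a continuous function $S_u$ on $\overline B$, with values near $\bar x$, by
$$Q_z(z,S_u(z))=Q_z(z,\bar z)-u_z(z).$$
It belongs to $W^{1,p}(B)$, is holomorphic on $\Omega_u\cap B$, and equals $\bar z$ on $K_u\cap B$. This way of passing from an analytic density to a Schwarz function is standard (cf. [HS02]).

**1.4.** Sakai's theorem [S91] describes the boundary of an open set carrying a holomorphic function with continuous boundary values $\bar z$. Applied to $S_{u_0}$, it says that near $x$ one of the following holds, where $K=K_{u_0}$ and $\Omega=\Omega_{u_0}$.

- (R) $\partial K$ is a non-singular real analytic arc, and $\Omega$ is one side of it.
- (D) $\partial K$ consists of two distinct non-singular analytic arcs tangent at $x$. The set $\Omega$ has two components, each being one side of one of the arcs.
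- (C) There is a holomorphic function $T$ near $0$, injective on a closed upper half-disc, such that $T-x$ has a double zero at $0$. Near $x$, it maps the open half-disc onto $\Omega$ and the diameter onto $\partial K$.
- (I) $K=\{x\}$.
- (S) $K$ is a non-singular analytic arc through $x$.

In the last case Sakai also allows a subset of an arc accumulating at $x$. Here $K$ is then null, so $u_0$ is analytic near $x$ and vanishes with its gradient on the whole arc.

We call $x$ *regular* in case (R), *singular* in cases (D), (C), (I), and a *slit point* in case (S). The list has the following consequences. The set $\partial K$ is null. A compact subset of $O$ contains only finitely many singular points, and meets only finitely many components of the interior of $K$. The slit points form a closed one-dimensional submanifold of $O$.

**Lemma 1.5.** *For every compact $A\subset O$, there is $\kappa>0$ such that $u_0$ has no critical point in $A$ with $0<|u_0|<\kappa$.*

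*Proof.* Otherwise critical points with non-zero values accumulate at some $x\in\partial K$. A real analytic function is locally constant on its critical set, so cases (I) and (S) are excluded.

In the other cases, each component of $\Omega$ near $x$ is the image of a half-disc under a holomorphic map $T$ sending the diameter into $\partial K$. We have $S_{u_0}(T(t))=\overline{T(\bar t)}$, because this holds for real $t$. On that component,
$$u_0=Q(z,\bar z)-2\operatorname{Re}\int Q_z(z,S_{u_0})\,dz+\text{const}.$$
So $u_0\circ T$ extends real analytically across $t=0$, and the same argument applies. $\square$

## §2. The curve $\Sigma_u$ and the function $\Phi_u$

**2.1.** In the situation of 1.3, put $B^*=\{\bar z\mid z\in B\}$ and $\iota(z,w)=(\bar w,\bar z)$. Let $L=\{w=\bar z\}$ be the fixed plane of $\iota$. Inside $B\times B^*$, define
$$\Sigma_u^+=\{(z,S_u(z))\mid z\in\overline{\Omega_u}\},\qquad \Sigma_u^-=\iota(\Sigma_u^+),\qquad\Sigma_u=\Sigma_u^+\cup\Sigma_u^- .$$

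**Proposition 2.2.** *There is a holomorphic function $F_u$ on $B\times B^*$ with zero set $\Sigma_u$, depending continuously on $u$ for locally uniform convergence. Outside $L$, its divisor is $\Sigma_u^++\Sigma_u^-$.*

We regard $\Sigma_u$ as the divisor of $F_u$. A point of $\Sigma_u^+\cap\Sigma_u^-$ lying over $\Omega_u$ is then a singular point, since the equations of both curves divide $F_u$ there. This applies to $(y,\bar y)$ for any critical point $y\in\Omega_u$ of $u$.

**Proposition 2.3.** *On the non-singular part of $\Sigma_u$, the formulas*
$$\Phi_u=Q(z,\bar z)-u(z)\ \text{ on }\Sigma_u^+,\qquad \Phi_u+\Phi_u\circ\iota=2\operatorname{Re}Q$$
*define a harmonic function, and $d\Phi_u=2\operatorname{Re}(Q_z\,dz)$.*

**Proposition 2.4.** *Let $x$ be regular for $u_0$. There are Cartesian coordinates $(s,n)$ centered at $x$, and arbitrarily small rectangles $R$ around $x$, such that the following holds for $u,u'$ near $u_0$.*

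(i) *Near $(x,\bar x)$, $\Sigma_u$ is a non-singular graph over $R$. Put $\tilde u=Q(z,\bar z)-\Phi_u$ on $R$. There is a function $\eta_u(s)$ such that $u=\tilde u$ for $n\ge\eta_u$ and $u=0$ for $n\le\eta_u$. Moreover $\tilde u$ is uniformly comparable with $(n-\eta_u)^2$. In particular, $u\ge0$ on $R$.*

(ii) *$\sup_R|u-u'|\le\sup_R|\tilde u-\tilde u'|$.*

(iii) *Put $\varepsilon=\sup_R|u-u'|$. At the points of $\overline{\Omega_u}$ in a fixed neighborhood of $x$,*
$$|\tilde u-\tilde u'|\le C\varepsilon,\qquad|\nabla(\tilde u-\tilde u')|^2\le C\varepsilon,$$
*where $C$ is independent of $u,u'$.*

## §3. Types

In this section $x$ is a singular point of $u_0$. We divide the solutions near $u_0$ into finitely many types.

**3.1.** In case (I), $S_{u_0}$ is holomorphic at $x$. We call $x$ *round* if it is of case (I) and $S_{u_0}'(x)=0$.

**Proposition 3.2.** *A round point has a neighborhood $W$ such that every $u$ near $u_0$ satisfies either $u\ge0$ on $W$ or $K_u\cap W=\emptyset$.*

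At a round point, the *type* of $u$ records whether $u\ge0$ on $W$.

**3.3.** Suppose that $x$ is not round. Then $\Sigma_{u_0}$ is reduced and has two sheets over the $z$-plane near $(x,\bar x)$. We check this in each case.

In case (D), it consists of the graphs of the Schwarz functions of the two arcs.

In case (I), it consists of the graph of $S_{u_0}$ and its image under $\iota$. These are distinct, for otherwise $\overline{S_{u_0}}$ would be an antiholomorphic involution, and its fixed arc would lie in $K_{u_0}$.

In case (C), it is the image of $t\mapsto(T(t),\overline{T(\bar t)})$. This map is injective near $0$. Otherwise the local involution preserving $T$ would commute with conjugation, hence preserve the real axis, on which $T$ is injective.

By the Weierstrass preparation theorem, for $u$ near $u_0$ the curve $\Sigma_u$ is reduced and has two sheets $w_1,w_2$ near $\bar x$ over a fixed neighborhood of $x$. Let $\Phi_1,\Phi_2$ be the corresponding branches of $\Phi_u$. Put
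$$a_u=\tfrac12(\Phi_1+\Phi_2),\qquad h_u=\tfrac12(\Phi_1-\Phi_2),\qquad q_u=\big(Q_z(z,w_1)-Q_z(z,w_2)\big)^2 .$$
Then $q_u$ is holomorphic and not identically zero. The bounded function $a_u$ extends harmonically over the zeros of $q_u$. The function $h_u$ is defined up to sign, and $dh_u=\operatorname{Re}(\sqrt{q_u}\,dz)$.

Thus $|h_u|$ is continuous, and is harmonic where it is positive. At a zero of $h_u$ where $q_u$ has order $k\ge0$, we have $h_u=\pm\operatorname{Re}\zeta^{(k+2)/2}$ in a suitable holomorphic coordinate $\zeta$.

By 2.3, $h_{u_0}(x)=0$. Fix a coordinate $\zeta$ centered at $x$ such that
$$h_{u_0}=\pm\operatorname{Re}\zeta^{(m+2)/2},$$
and write $B(t)=\{|\zeta|<t\}$. Take $t_1$ so small that the above holds near $\overline{B(t_1)}$, and that the other points of $\partial K_{u_0}$ there are regular. We also require that, over this disc, $\Sigma_{u_0}-\{(x,\bar x)\}$ avoids $w=\bar x$ and is locally a graph over each of $z$ and $w$. Then take $t_0<t_1$ such that $\iota$ sends the part of $\Sigma_{u_0}$ over $\overline{B(t_0)}$ into the part over $B(t_1)$.

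**3.4.** As $u\to u_0$, the branches of $\Phi_u$ converge smoothly on compact subsets of the punctured disc. So, for $u$ near $u_0$, the zeros of $h_u$ cut $\partial B(t_0)$ into $m+2$ arcs. We number them like the nearby arcs for $u_0$.

The *type* of $u$ at $x$ is the partition of $\{1,\dots,m+2\}$ in which two arcs are equivalent when they lie in the same component of $\overline{B(t_0)}-\{h_u=0\}$.

**Theorem 3.5.** *There are $r\in(0,t_0)$ and $C>0$ with the following property. Let $0<\delta<r$. Let $u,u'$ be near $u_0$, in a sense depending on $\delta$, and of the same type at $x$. Put $\varepsilon=\sup_{r\le|\zeta|\le t_1}|u-u'|$. Then*
$$\max_{|\zeta|=\delta}|u-u'|\le C\varepsilon .$$
*If $\varepsilon=0$, then $u=u'$ on $B(t_0)$.*

What matters later is that $C$ does not depend on $\delta$.

## §4. Proofs of the results in §2 and §3

**4.1.** *Proof of 2.2.* Following [GP98], put, outside $L$,
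$$E(z,w)=\exp\Big(-\frac1\pi\int_{B\cap\Omega_u}\frac{dA(\xi)}{(\xi-z)(\bar\xi-w)}\Big),$$
$$F_u(z,w)=E(z,w)\cdot\frac{S_u(z)-w}{\bar z-w}\cdot\frac{\overline{S_u(\bar w)}-z}{\bar w-z}.$$
This function is continuous, and $F_u\circ\iota=\overline{F_u}$.

Fix $w$. For $z\ne\bar w$, the factors are in $W^{1,p}_{\rm loc}$, and the last is holomorphic in $z$. We have
$$\partial_{\bar z}E=\frac{\chi_{\Omega_u}}{\bar z-w}\,E .$$
The middle factor $G$ equals $1$ on $K_u$, so that almost everywhere
$$\partial_{\bar z}G=-\frac{\chi_{\Omega_u}}{\bar z-w}\,G .$$
Hence $F_u$ is holomorphic in $z$, and by symmetry in $w$. A totally real plane in $\mathbf C^2$ is removable for holomorphic functions, by Hartogs' continuity principle. So $F_u$ extends across $L$.

The formula gives the divisor outside $L$. A complex curve is the closure of its part outside $L$, so the zero set is $\Sigma_u$.

Outside $L$, the kernel of the integral depends continuously on $(z,w)$ as an element of $L^1(B)$. By 1.1, $F_u$ depends continuously on $u$ there. The maximum principle on the discs $\{z\}\times\{|w-\bar z|\le\text{const}\}$ extends this across $L$. $\square$

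**4.2.** *Proof of 2.3.* A non-singular point of $\Sigma_u^+\cap\Sigma_u^-$ has the form $(z,\bar z)$ with $z\in\partial K_u$, and both formulas give $Q(z,\bar z)$ there. So $\Phi_u$ is well defined and continuous.

On $\Sigma_u^+-L$, the formula for $d\Phi_u$ is the definition of $S_u$. On $\Sigma_u^--L$, we get
$$d\Phi_u=2\operatorname{Re}dQ-2\operatorname{Re}(Q_w\,dw)=2\operatorname{Re}(Q_z\,dz).$$
Near a non-singular point in $L$, the difference between $\Phi_u$ and a primitive of this form is continuous. It is locally constant off a proper real analytic subset, whose complement locally has finitely many components. Hence it is constant. $\square$

**4.3.** *Proof of 2.4.* Near $(x,\bar x)$, $\Sigma_{u_0}$ is the graph of the Schwarz function of the arc, with multiplicity one. By 2.2, $\Sigma_u$ is a nearby graph. The functions $\tilde u$ converge smoothly to $\tilde u_0$, since their differentials converge and $\tilde u=u$ on $\Omega_u$.

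Take the $n$-axis normal to the arc and pointing into $\Omega_{u_0}$. Then $\partial_n^2\tilde u_0(x)=4f(x)>0$. On a suitable small rectangle $R$, the function $\partial_n^2\tilde u$ therefore lies between fixed positive constants, and $\{\partial_n\tilde u=0\}$ is a graph $n=\eta_u(s)$ of bounded slope.

This graph contains $\partial K_u\cap R$. So each side of it lies entirely in $K_u$ or entirely in $\Omega_u$. By closeness to $u_0$ and 1.2 (ii), the upper side lies in $\Omega_u$ and the lower side in $K_u$. This proves (i).

For (ii), only the points between the two graphs need attention. If $\eta_{u'}(s)\le n\le\eta_u(s)$, then
$$|u-u'|(s,n)=\tilde u'(s,n)\le\tilde u'(s,\eta_u(s))=(\tilde u'-\tilde u)(s,\eta_u(s)).$$
The other order is symmetric.

For (iii) we may assume $\varepsilon>0$. Quadratic growth gives $|\eta_u-\eta_{u'}|\le C\sqrt\varepsilon$. Within distance $\sqrt\varepsilon$ of $\{n\ge\eta_u\}$, both $\tilde u-u$ and $\tilde u'-u'$ are therefore $O(\varepsilon)$, and so is $\tilde u-\tilde u'$. This last function is harmonic, and the gradient estimate on discs of radius $\sqrt\varepsilon$ finishes the proof. $\square$

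**4.4.** *Proof of 3.2.* Here $u_0=f(x)|z-x|^2+O(|z-x|^3)$. So $u>0$ on the boundary of a small disc $W$, for $u$ near $u_0$.

Suppose that $u$ takes a negative value in $W$, and let $y$ be a minimum point. Then $(y,\bar y)$ is a singular point of $\Sigma_u$. Now $F_{u_0}$ has a non-degenerate critical point at $(x,\bar x)$, with quadratic part proportional to $(z-x)(w-\bar x)$. By the Morse lemma, in a fixed small neighborhood $\Sigma_u$ consists of two graphs $w=\alpha(z)$ and $z=\beta(w)$ through $(y,\bar y)$, with $|\alpha'|,|\beta'|<1/2$.

Each graph meets $L$ only at $(y,\bar y)$. Since $y\in\Omega_u$, it follows that $\partial K_u\cap W$ is empty, and so is $K_u\cap W$. $\square$

The next lemma is the step at which the type is used.

**Lemma 4.5.** *Let $u,u'$ have the same type at a singular point which is not round. Label each component of $\overline{B(t_0)}-\{h_u=0\}$ by its block in the partition, and do the same for $u'$.*

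(i) *The two sides of an arc of $\{h_u=0\}$ have different labels.*

(ii) *Put $\rho=\big||h_u|-|h_{u'}|\big|$ where both functions are non-zero and the labels agree, and $\rho=|h_u|+|h_{u'}|$ elsewhere. Then $\rho$ is continuous and subharmonic.*

*Proof.* By the maximum principle, every component meets $\partial B(t_0)$, so the labels are defined. For the same reason the finite graph $Z=\{h_u=0\}$ contains no cycle. By 3.3, it has no endpoint in the open disc.

Suppose that one component lies on both sides of an arc. Then there is a Jordan curve in $B(t_0)$ meeting $Z$ exactly once, transversally. The part of $Z$ which it encloses is a finite forest with an edge and only one endpoint. This is impossible, and (i) follows.

The function $\rho$ is the distance between two continuous maps into a union of half-lines joined at their origins, one half-line for each label. So it is continuous. The sub-mean inequality is trivial where $\rho=0$, and it is clear where both $h_u$ and $h_{u'}$ are non-zero.

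Consider a point where $h_u\ne0$, with label $\beta$, which lies in the interior of an edge of $\{h_{u'}=0\}$. If neither side of the edge has label $\beta$, then $\rho=|h_u|+|h_{u'}|$ nearby. Otherwise exactly one side has label $\beta$, by (i). Then $\rho=|h_u|-h_{u'}$ nearby, for the branch of $h_{u'}$ which is positive on that side. In both cases $\rho$ is subharmonic.

The same holds with $u,u'$ interchanged. The finitely many remaining points are removable, since $\rho$ is continuous. $\square$

**4.6.** *Proof of Theorem 3.5.* Let $P\ne(x,\bar x)$ be a point of $\Sigma_{u_0}$ over $B(t_1)$. Write $\Phi_P,\Phi'_P$ for the branches of $\Phi_u,\Phi_{u'}$ on the sheets near $P$, regarded as functions of $z$. Put $\phi_P=\Phi_P-\Phi_P'$. Choose $r<t_0$ so small that $\iota P$ lies over the complement of $\overline{B(r)}$ for every $P$ over $\partial B(t_0)$.

*Step 1. We have $|\phi_P|\le C\varepsilon$ on $\partial B(t_0)$, on both sheets.*

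By compactness, it suffices to work near one point $P$. At the points of $\Sigma_u^+$ near $P$ or near $\iota P$, the corresponding difference $\phi$ satisfies
$$|\phi|+|\nabla\phi|^2\le C\varepsilon.\tag{1}$$
Indeed, near a point of $\Sigma^+_{u_0}$ over $\Omega_{u_0}$, the function $\phi=u'-u$ is harmonic and bounded by $\varepsilon$, which we may assume is at most $1$. Near a point of $L$, we use 2.4 (iii). Near any other point of $\Sigma_{u_0}$ there are no points of $\Sigma_u^+$.

It remains to treat a point $(z,w)\in\Sigma_u^-$ near $P$. Let $(z,w')\in\Sigma_{u'}$ be the nearby point. Write the sheet of $\Sigma_{u'}$ near $P$ as $\xi\mapsto(Z(\xi),\xi)$, and put
$$\Theta(\xi)=2\operatorname{Re}Q(z,\xi)-\Phi'_{\iota P}(\bar\xi).$$
By 2.3,
$$\Theta(w')=\Phi_P'(z),\qquad\Theta(w)=\Phi_P(z)+\phi_{\iota P}(\bar w),$$
$$\partial_\xi\Theta=Q_w(z,\xi)-Q_w(Z(\xi),\xi).$$
Both $Q_{zw}$ and $dZ/d\xi$ are uniformly bounded away from $0$ and $\infty$, and $Z(w')=z$. Hence $|\partial_\xi\Theta|$ is comparable with $|\xi-w'|$. Also $|\nabla\Theta(w)|=|\nabla\phi_{\iota P}(\bar w)|$, again by 2.3. Therefore
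$$|\phi_P(z)+\phi_{\iota P}(\bar w)|=|\Theta(w)-\Theta(w')|\le C|\nabla\phi_{\iota P}(\bar w)|^2 .$$
Since $\iota(z,w)\in\Sigma_u^+$, the assertion follows from (1).

*Step 2. The bound passes to the inside.*

The function $d=|a_u-a_{u'}|+\rho$ is subharmonic on $B(t_0)$ by 4.5. Take $u,u'$ so near $u_0$ that, on the annulus $\delta/2\le|\zeta|\le t_0$, the zero sets of $h_u$ and $h_{u'}$ each consist of $m+2$ disjoint arcs close to the rays for $u_0$.

On this annulus, match the branches of $h_u$ and $h_{u'}$ by their closeness to a branch of $h_{u_0}$. If matched branches have the same sign at a point, the point lies in corresponding sectors, and the labels agree. If they have opposite signs, it lies in adjacent sectors, and the labels differ by 4.5 (i). Thus $\rho=|h_u-h_{u'}|$ on the annulus, and there
$$d=\max\big(|\Phi_1-\Phi_1'|,\ |\Phi_2-\Phi_2'|\big).$$
By Step 1 and the maximum principle, $d\le C\varepsilon$ on $B(t_0)$. The constant is that of Step 1, so it is independent of $\delta$.

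A point with $|\zeta|=\delta$ lies in $\Omega_{u_0}$, or in the interior of $K_{u_0}$, or is regular. Near a point of the first kind, $u'-u$ is one of the two differences above. Near a point of the second kind, it is zero by 1.2 (ii). Near a point of the third kind, we apply 2.4 (ii). This proves the estimate.

*Step 3. The case $\varepsilon=0$.*

Now $d=0$. So $\Sigma_u$ and $\Sigma_{u'}$ agree over the annulus, and hence over $B(t_0)$. Let $\Gamma$ be the set of $z\in B(t_0)$ such that $(z,\bar z)$ lies on this curve. It contains both free boundaries in the disc.

The curve is reduced. Hence neither solution has a slit point in the disc, and $\Gamma$ meets $\Omega_u$ and $\Omega_{u'}$ in finite sets. So all but finitely many points of $\Gamma$ are regular for both solutions. Across $\Gamma$ at such a point, both $\chi_{K_u}$ and $\chi_{K_{u'}}$ change value.

It follows that $\chi_{K_u}+\chi_{K_{u'}}$ is constant modulo $2$ almost everywhere in the disc. It is even near the boundary. Thus $K_u=K_{u'}$ up to a null set, so $u-u'$ is harmonic in the disc and vanishes. $\square$

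## §5. Proof of Theorem 0.1

**5.1.** Let $D$ be a bounded domain, let $O\subset D$ be open, and let $A\subset O$ be compact. We say that two solutions on $O$ *have the same data* if their difference extends to a continuous function on $\overline D$ which is harmonic on $D-A$ and vanishes on $\partial D$.

**Proposition 5.2.** *If $u$ is near $u_0$ and has the same data as $u_0$, then $u=u_0$.*

*Proof.* Let $v$ be the extension of $u-u_0$. It is subharmonic off $K_u\cap A$. If $M=\max v$ is positive, it is therefore attained at a point $y\in K_u\cap A$. Then $\nabla u_0(y)=0$ and $u_0(y)=-M$. This contradicts 1.5 when $\sup_A|v|<\kappa$. Hence $v\le0$.

Choose a point in each of the finitely many components of the interior of $K_{u_0}$ which meet $A$. By 1.2 (ii), $u$ vanishes at these points. On each such component $u$ is subharmonic and non-positive, so it vanishes identically.

Since $\partial K_{u_0}$ is null, we get $\partial\bar\partial v=f(\chi_{K_{u_0}}-\chi_{K_u})\le0$ almost everywhere on $A$. So $v$ is superharmonic on $D$, and $v\ge0$. $\square$

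**5.3.** Let $\Omega\in\mathcal Q(\mu,U)$, and put $u_\Omega=P^\Omega-P^\mu$. By 1.1 it is a solution off the support of $\mu$. We show that $\Omega$ lies in a disc independent of $\Omega$.

Comparison at infinity gives $\int_\Omega f\,dA=\langle\mu,1\rangle$. So the area of $\Omega$ is bounded, and hence $|\nabla P^\Omega|$ is bounded on $\mathbf C$, uniformly in $\Omega$. Take $R_0$ such that $\{|z|<R_0-1\}$ contains the support of $\mu$. Then $|\nabla u_\Omega|\le C_1$ for $|z|\ge R_0$.

Let $x$ be a point of $\overline\Omega$ of largest modulus, and suppose $|x|=R_0+r$ with $r>0$. We have $u_\Omega(x)=0$, and the subharmonic function $u_\Omega$ does not vanish identically near $x$. So $x$ is a limit of points where $u_\Omega>0$. With $c=\inf f$, Lemma 1.2 (i) gives $cr^2\le C_1r$. Thus $\Omega\subset\{|z|\le R\}$, where $R=R_0+C_1/c$.

**5.4.** *Proof of 0.1.* Put
$$D=\{|z|<R+1\},\qquad O=D-\operatorname{supp}\mu,\qquad A=\{|z|\le R\}-U .$$
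Suppose that $\Omega_1,\Omega_2,\dots$ are distinct elements of $\mathcal Q(\mu,U)$. The potentials $P^{\Omega_j}$ are bounded in $C^{1,1/2}(\overline D)$, so we may assume that they converge in $C^1$. Then the $u_{\Omega_j}$ converge to a solution $u_0$ on $O$.

The differences $P^{\Omega_j}-P^{\Omega_k}$ are harmonic on $U$ and vanish for $|z|>R$. So each $u_{\Omega_j}$ has the same data as $u_0$. By 5.2, $u_{\Omega_j}=u_0$ for all large $j$. Taking Laplacians, we see that these $\Omega_j$ agree up to null sets, a contradiction. $\square$

**5.5.** *Proof of 0.2.* Take $f=1$. We may assume that $M_0$ is real. The function
$$H=\frac1\pi\Big(M_0\log|z|^2-2\operatorname{Re}\sum_{n\ge1}\frac{M_n}{nz^n}\Big)$$
is harmonic for $|z|>r'$, for some $r'<r$. Let $\psi$ be a smooth function which vanishes near $\{|z|\le r'\}$ and equals $1$ near $\{|z|\ge r\}$. Put $\mu=\partial\bar\partial(\psi H)$, so that $P^\mu=\psi H$.

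For $\Omega$ as in 0.2, $P^\Omega=H$ near infinity. As $\Omega$ is solid, this equality and that of the gradients extend to $\mathbf C-\Omega$. So $\Omega$ belongs to $\mathcal Q(\mu,\{|z|<r\})$. A solid open set is determined by its class modulo null sets, and 0.2 follows from 0.1. $\square$

## §6. Proof of Theorem 0.3

**Proposition 6.1.** *In the situation of* 5.1, *suppose that $u_0$ has no slit point in $A$. If $u,u'$ are near $u_0$, have the same data, and have the same type at every singular point of $u_0$ in $A$, then $u=u'$.*

*In particular, there are a neighborhood of $u_0$ and an integer $N$ such that at most $N$ solutions in this neighborhood have any one set of data.*

The data of $u$ and $u'$ need not be those of $u_0$.

*Proof.* Let $v$ be the extension of $u-u'$. Let $x_1,\dots,x_l$ be the singular points in $A$ which are not round. Take the discs $B_i(t_1)$ of 3.3 mutually disjoint, and take $r$ and $C$ for which 3.5 holds at all the $x_i$.

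Every other point of $A$ has a neighborhood on which $|v|$ is subharmonic for $u,u'$ as in the statement. For a point of $\Omega_{u_0}$ this is clear. For an interior point of $K_{u_0}$ we use 1.2 (ii). For a regular or round point we use 2.4 (i) or 3.2, together with 1.2 (iii).

Hence, for any given $\delta\in(0,r)$ and for $u,u'$ near $u_0$, the function $|v|$ is subharmonic on $D-\bigcup_i\overline{B_i(\delta)}$. If $l=0$, this proves $v=0$.

Suppose $l>0$. Let $M(t)$ be the maximum of $|v|$ on $\bigcup_i\partial B_i(t)$. By the maximum principle, $|v|\le M(r)$ outside the discs $B_i(r)$. So 3.5 gives
$$M(\delta)\le C\,M(r).$$
On the other hand, let $\ell>\operatorname{diam}D$, and compare $|v|$ with the positive harmonic function $\sum_i\log(\ell/|z-x_i|)$. For small $\delta$ this gives
$$M(r)\le\frac{C'}{\log(1/\delta)}\,M(\delta),$$
where $C'$ is independent of $\delta,u,u'$.

Fix $\delta$ with $CC'<\log(1/\delta)$, and then fix the neighborhood of $u_0$. The two inequalities force $M(r)=0$. So $v$ vanishes outside the discs $B_i(r)$, and it vanishes inside them by the last assertion of 3.5. $\square$

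**6.2.** *Proof of 0.3.* A bounded simply connected domain is regular for the Dirichlet problem. Let $G\ge0$ solve $\partial\bar\partial G=-f$ with zero boundary values, and let $H_g$ be the harmonic extension of $g$. A solution with boundary values $g$ satisfies
$$\lambda-G\le H_g-G\le u\le H_g .$$
Therefore $K_u$ lies in the fixed compact set $A=\{G\ge\lambda\}$. Two solutions with the same $g$ have the same data in the sense of 5.1, with $O=D$.

If $H_g>\max G$ on $A$, then $K_u=\emptyset$ and the solution is unique. For all other $g$, Harnack's inequality bounds $H_g$ uniformly on compact subsets of $D$. The solutions for these $g$ therefore have compact closure $\mathcal S$ in the topology of 1.1. Each $u_0\in\mathcal S$ satisfies $u_0\ge\lambda-G$, so $K_{u_0}\subset A$.

No $u_0\in\mathcal S$ has a slit point. Otherwise the slit points form a non-empty compact one-dimensional manifold, which contains an analytic Jordan curve. The region enclosed by this curve lies in $D$, because $D$ is simply connected. As $\nabla u_0=0$ on the curve, the integral of $\partial\bar\partial u_0$ over the region is zero. But $\partial\bar\partial u_0$ is non-negative, and it equals $f$ almost everywhere near the curve. This is a contradiction.

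Cover $\mathcal S$ by finitely many of the neighborhoods given by 6.1. The sum of the corresponding bounds proves the theorem. $\square$

**6.3.** The same argument gives the following complement to 0.1.

*Let $\mu_j\to\mu$ be real distributions supported in a fixed compact set $E\subset U$. Suppose that, for every $\Omega\in\mathcal Q(\mu,U)$, the function $u_\Omega$ has no slit point outside $U$. Then the cardinality of $\mathcal Q(\mu_j,U)$ is bounded independently of $j$.*

Indeed, the bound in 5.3 is uniform in $j$. Take $D$ and $A$ as in 5.4, and take $O=D-E$. The solutions attached to the $\mu_j$ form a relatively compact set. If $u_0$ is a limit of such solutions with $j\to\infty$, then $u_0=u_\Omega$, where $\Omega=U\cup\Omega_{u_0}$ belongs to $\mathcal Q(\mu,U)$.

So, for large $j$, all the solutions attached to $\mu_j$ lie in the finitely many neighborhoods given by 6.1 around the $u_\Omega$. The remaining $j$ are covered by 0.1.

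**6.4.** We finally show that the hypotheses of 0.3 are needed. Let $D$ be smoothly bounded, and let $w\in C^\infty(\overline D)$ satisfy $\partial\bar\partial w=f$. Call a compact set $W\subset D$ a *well* if $w>0$ on $\partial W$ and $w<0$ somewhere in $W$.

Given a well, choose a smooth function $\psi$ which equals $-w$ near $W$ and is negative outside $W$. Let $s$ solve the classical obstacle problem with obstacle $\psi$ and zero boundary values. Then $s$ is positive and locally $C^{1,1}$ (see [PSU12]). It is harmonic off the non-empty set $\{s=\psi\}$, which lies in the interior of $W$. On that set $w+s$ vanishes with its gradient.

So $w+s$ solves (0.a) and has the boundary values of $w$. Wells with disjoint interiors give different solutions. In the following examples $z=x+iy$, and $\varepsilon>0$ is small, depending on $n$ in the first two.

(a) Let $D=\{1/2<|z|<2\}$, $f=1$, and
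$$w=|z|^2-1-\log|z|^2+\varepsilon\operatorname{Re}z^n .$$
The boundary values exceed $1/2$, and there are $n$ wells with disjoint interiors. So 0.3 fails for an annulus, and 6.1 fails in the presence of slit points.

(b) Let $D$ be the unit disc, $f=1$, and
$$w=2y^2+\varepsilon\operatorname{Re}\cos(2\pi nz).$$
The boundary values are positive, and the number of wells with disjoint interiors tends to infinity with $n$. So $N$ cannot be independent of $\lambda$.

(c) Let $D$ be the unit disc and
$$w=2y^2+\varepsilon\, e^{-1/x^2}\cos(2\pi/x).$$
Then $f=\partial\bar\partial w$ is smooth and positive, the boundary values are positive, and there are infinitely many wells with disjoint interiors. So even finiteness fails for $C^\infty$ densities.

## References

[C96] V. G. Cherednichenko, *Inverse Logarithmic Potential Problem*, VSP, Utrecht, 1996.

[G83] B. Gustafsson, Quadrature identities and the Schottky double, *Acta Appl. Math.* **1** (1983), 209–240.

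[G90] B. Gustafsson, On quadrature domains and an inverse problem in potential theory, *J. Analyse Math.* **55** (1990), 172–216.

[GP98] B. Gustafsson and M. Putinar, An exponential transform and regularity of free boundaries in two dimensions, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) **26** (1998), 507–543.

[GrS92] M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, *Publ. Math. IHÉS* **76** (1992), 165–246.

[GS05] B. Gustafsson and H. S. Shapiro, What is a quadrature domain?, in *Quadrature Domains and Their Applications*, Oper. Theory Adv. Appl. **156**, Birkhäuser, 2005, 1–25.

[HS02] H. Hedenmalm and S. Shimorin, Hele-Shaw flow on hyperbolic surfaces, *J. Math. Pures Appl.* **81** (2002), 187–222.

[I90] V. Isakov, *Inverse Source Problems*, Math. Surveys Monogr. **34**, Amer. Math. Soc., 1990.

[LL26] K. Lazebnik and E. Lundberg, Nonuniqueness of simply connected quadrature domains, arXiv:2612.41371.

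[N38] P. S. Novikov, On the inverse problem of potential, *Dokl. Akad. Nauk SSSR* **18** (1938), 165–168.

[PSU12] A. Petrosyan, H. Shahgholian and N. Uraltseva, *Regularity of Free Boundaries in Obstacle-Type Problems*, Grad. Stud. Math. **136**, Amer. Math. Soc., 2012.

[S91] M. Sakai, Regularity of a boundary having a Schwarz function, *Acta Math.* **166** (1991), 263–297.

[W96] M. Wolf, On realizing measured foliations via quadratic differentials of harmonic maps to $\mathbf R$-trees, *J. Analyse Math.* **68** (1996), 107–120.

[Z87] L. Zalcman, Some inverse problems of potential theory, in *Integral Geometry*, Contemp. Math. **63**, Amer. Math. Soc., 1987, 337–350.
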